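\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\J}{\mathsf{J}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Zred}{\mathcal{Z}^{\operatorname{red}}}
\DeclareMathOperator{\ev}{ev}

\title[$b$-Hurwitz numbers and Whittaker vectors]{$b$-Hurwitz numbers and Whittaker vectors: a proof by division of the Miura operator}
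\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch 3em

\begin{abstract}
We give a short proof of the theorem of Chidambaram, Dołęga and Osuga that the generating function of $b$-Hurwitz numbers with any rational weight is an explicit limit of a Whittaker vector for $\mathcal W^{\mathsf k}(\mathfrak{gl}_r)$. We also recover their differential constraints, as the remainder in the division of the Miura operator by its first factor. The only outside inputs are three textbook properties of Jack polynomials and the fact that the Miura fields strongly generate a vertex algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hurwitz numbers count branched coverings of the sphere. Many of their variants are special cases of the weighted Hurwitz numbers of Guay-Paquet and Harnad \cite{GH}. These depend on a power series $G$, and their generating function is a sum of Schur functions in which each box of a Young diagram contributes the value of $G$ at its content.

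\subsection{$b$-deformed Hurwitz numbers}

Chapuy and Dołęga \cite{CD} replaced the Schur functions by Jack polynomials $J_\la$ with parameter $\alpha=1+b$, and showed that the resulting series counts coverings by surfaces that need not be orientable. In the normalization of Chidambaram, Dołęga and Osuga \cite{CDO}, it reads
\begin{equation}\label{eq:tau}
\tau_G:=\sum_{\la}\Big(\frac{t\sqrt\alpha}{\hbar}\Big)^{|\la|}\,
\frac{J_\la(\sqrt\alpha\,\tilde{\mathbf p})}{j_\la}\prod_{\square\in\la}G\big(\hbar\,\tilde c(\square)\big).
\end{equation}
Here $j_\la$ is the squared norm of $J_\la$, and the box in column $x$ and row $y$ has content $\tilde c=\sqrt\alpha\,(x-1)-(y-1)/\sqrt\alpha$.\footnote{This is the series $\tau^{(\bb)}_G$ of \cite{CDO}. Their $\tau_G^{(b)}$ results from $t=1$, $\tilde p_k=p_k/\sqrt\alpha$ and $\hbar\mapsto\hbar\sqrt\alpha$.} Throughout, we put
\[
\bb:=\sqrt\alpha^{\,-1}-\sqrt\alpha,\qquad \ep:=\hbar\bb .
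\]

\subsection{Decoupled cut-and-join equations}

Let $\F$ be the space of polynomials in $\tilde p_1,\tilde p_2,\dots$. It carries the operators $\J_k=\hbar k\,\partial_{\tilde p_k}$ and $\J_{-k}=\hbar\tilde p_k$ for $k>0$, and $\J_0=0$. We view $\F$ as the constants in $\F[z^{-1}]$, and let a matrix $(X_{k,l})_{k,l\ge0}$ of operators act on $\F[z^{-1}]$ by $z^{-l}f\mapsto\sum_k z^{-k}X_{k,l}f$. Define
\begin{equation}\label{eq:L}
L_{k,l}:=\J_{k-l}-\ep k\,\delta_{k,l},\qquad
\J_+f:=\sum_{k\ge0}z^{-k}\J_{k+1}f\quad(f\in\F).
\end{equation}
The matrix $L$ is the Lax operator of Nazarov and Sklyanin \cite{NS}, with the row and column of index $0$ included as in \cite{MM}.

\begin{introthm}[\cite{CDO}]\label{thm:constraints}
Let $G(z)=\prod_{i=1}^p(P_i+z)\big/\prod_{j=1}^q(Q_j-z)$ with $p,q\ge0$. Then $\tau_G$ is the unique power series $\tau$ in $\tilde{\mathbf p}$ with constant term $1$ such that
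\begin{equation}\label{eq:constraints}
\prod_{j=1}^q(Q_j-L)\,\J_+\tau=t\prod_{i=1}^p(P_i+L)\,\tau .
\end{equation}
\end{introthm}

The coefficients of $z^{-k}$ in \eqref{eq:constraints}, for $k\geq 0$, are differential equations of degree $\max(p,q+1)$. They are the lattice path constraints of \cite{CDO}; see Section~\ref{sec:paths}.

\subsection{The Whittaker vector}

Fix $r\ge2$ and the level $\mathsf k=\bb-r+1$. The algebra $\mathcal W^{\mathsf k}(\mathfrak{gl}_r)$ has generating modes $\W^i_k$, which act through \eqref{eq:rep} on series in variables $x^a_k$, with $a\in[r]$ and $k\ge1$. The action depends on parameters $\mathbf P=(P_1,\dots,P_r)$, $\mathbf Q=(Q_1,\dots,Q_{r-2})$ and $\Lambda$. With the scalars $\Omega_i$ of \eqref{eq:Omega}, consider the \emph{$\mathcal W$-constraints}
\begin{equation}\label{eq:W}
\W^i_k\,\mathcal Z=\Omega_i\,\delta_{k,0}\,\mathcal Z\qquad(i\in[r],\ k\ge0).
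\end{equation}
We look for solutions of the form
\begin{equation}\label{eq:form}
\mathcal Z=\exp\Big(\sum_{g\in\frac12\Z_{\ge0},\ n\ge1}\hbar^{2g-2+n}F_{g,n}\Big),
\end{equation}
where $F_{g,n}$ is a formal linear combination, independent of $\hbar$, of products of $n$ variables $x^a_k$. The main theorem of \cite{CDO} is the following. (Remark~\ref{rem:shift} explains a small correction to the zero modes printed there.)

\begin{introthm}[\cite{CDO}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The constraints \eqref{eq:W} have a unique solution $\mathcal Z$ of the form \eqref{eq:form}. The coefficient of $x^{a_1}_{k_1}\cdots x^{a_n}_{k_n}$ in $F_{g,n}$ lies in $\Lambda^{k_1+\dots+k_n}\,\Q(\mathbf Q)[\mathbf P,\bb]$.
\item Let $\Zred$ be obtained from $\mathcal Z$ by setting $x^1_k=\tilde p_k/k$, and $x^a_k=0$ for $a\ge2$. Then
\[
\Zred\big|_{\Lambda=t}=\tau_{G_r},\qquad\text{where}\quad G_r(z):=\frac{\prod_{i=1}^r(P_i+z)}{\prod_{j=1}^{r-2}(Q_j-z)}.
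\]
\item For $G$ as in Theorem~\ref{thm:constraints} and $r=\max(p,q+2)$, we have coefficientwise
\[
\tau_G=\lim_{\substack{P_{p+1},\dots,P_r\to\infty\\ Q_{q+1},\dots,Q_{r-2}\to\infty}}
\Zred\Big|_{\Lambda=t\frac{Q_{q+1}\cdots Q_{r-2}}{P_{p+1}\cdots P_r}} .
\]
\end{enumerate}
\end{introthm}

We give a short proof of both theorems. The idea is to keep the Miura operator, which defines the $\W^i_k$, in factorized form. Applied to a power of $z$, it becomes a product of $r$ factors, each linear in a spectral parameter $u$. After we discard the positive powers of $z$, the first factor is $u+L$. After we set $x^a_k=0$ for $a\ge2$, the whole product is a multiple of $u+L$ plus one explicit term. Putting $u=-L$ then gives \eqref{eq:constraints}.

\subsection{Earlier work}

Constraints for monotone, linear and quadratic weights were found in \cite{BCD}, and for cubic weights in \cite{BN}. The only earlier proof of Theorem~\ref{thm:main} that we know is that of \cite{CDO}. We keep its plan, which is to construct $\mathcal Z$, reduce it, and recognize the result through a cut-and-join equation. Each of the three steps becomes simpler.

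\begin{itemize}[leftmargin=1.5em]
\item The cut-and-join equation of \cite{CDO} rests on the spectral theorem of \cite{NS}, on Kerov's co-transition measure, and on the commutation relations \cite[Theorem 4.7]{CD}. We do not need the first two. The one relation we need from \cite{CD} is reproved here from a Lax pair (Lemma~\ref{lem:lax}). Such pairs are a standard tool for Calogero--Moser systems; see \cite{SV,Cha}.
\item In \cite{CDO}, the vector $\mathcal Z$ comes from the theory of shifted Airy structures, together with Li's filtration and the commutativity of the Zhu algebra. A further recursion justifies specializing the shifts. We solve the constraints directly. Our induction adapts the existence argument of Kontsevich and Soibelman \cite{KS}, which was brought to $\mathcal W$-algebras in \cite{BBCCN,BBCC}; see \cite{BBKN} for shifted zero modes.
\item The reduction in \cite{CDO} expands the $\W^i_k$ over colored paths, does the same for a family of auxiliary operators, and then resums. All of this is replaced by the division just described (Proposition~\ref{prop:reduction}). In hindsight, the recursion defining those auxiliary operators performs such a division one coefficient at a time.
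\end{itemize}

Two recent developments are close to this paper. In finitely many variables, $\tau_G$ is a rescaled hypergeometric series of Macdonald. Chen and Sahi \cite{CS} characterized these series by differential equations, and Liu \cite{Liu} by a system built from Dunkl operators; these results should be compared with Theorem~\ref{thm:constraints}. In the Macdonald setting, Mickler \cite{Mic} showed that a higher rank Nazarov--Sklyanin operator is conjugate to the companion matrix of a projected $q$-Miura operator. None of these results is used below.

At $b=0$, Theorem~\ref{thm:main} is combined in \cite{CDO} with the results of \cite{BCU} to derive topological recursion. We do not revisit that application.

\subsection{Notation}

We write $[r]=\{1,\dots,r\}$, and $e_i$ for the elementary symmetric polynomials. The parameters $\sqrt\alpha,t,\Lambda,P_i,Q_j$ ($i,j\geq1$) are algebraically independent elements of a field $\K$ of characteristic zero, and $Q_0:=0$. Since the coefficients in Theorem~\ref{thm:main}(a) are polynomial in $\bb$, the level may be specialized afterwards.

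We set $\F_r:=\K(\!(\hbar)\!)[x^a_k: a\in[r],\,k\ge1]$ and identify $\F$ with $\F_1\subset\F_r$ by $\tilde p_k=kx^1_k$. The \emph{degree} is given by $\deg x^a_k=k$ and $\deg z^{-1}=1$. A hat denotes completion with respect to the degree, and ``closed'' refers to this topology. Operators that change the degree by a bounded amount extend to the completions.

\section{The cut-and-join equation}

In this section we show that a solution of \eqref{eq:constraints} with constant term $1$ can only be $\tau_G$. The existence of a solution will come from the Whittaker vector.

\subsection{Jack polynomials}

We abbreviate $J_\la=J_\la(\sqrt\alpha\,\tilde{\mathbf p})$. These polynomials form a homogeneous basis of $\F$. In our variables, the Laplace--Beltrami operator is
\[
D:=\frac1{2\hbar^2}\Big(\sum_{k,l\ge1}\big(\J_{-k-l}\J_k\J_l+\J_{-k}\J_{-l}\J_{k+l}\big)-\ep\sum_{k\ge1}(k-1)\J_{-k}\J_k\Big).
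\]
We use three classical facts \cite{Sta,Mac}: the eigenvalue equation, the support of the Pieri rule, and a special case of the Cauchy identity.
\begin{enumerate}[label=(J\arabic*)]
\item $DJ_\la=\big(\sum_{\square\in\la}\hbar\,\tilde c(\square)\big)J_\la$.
\item $\tilde p_1J_\mu$ is a linear combination of those $J_\la$ for which $\la$ is $\mu$ with one box added.
\item $\sum_{|\la|=n}J_\la/j_\la=(\tilde p_1/\sqrt\alpha)^n/n!$.
\end{enumerate}

\subsection{A Lax pair for the Nazarov--Sklyanin operator}

Let $D$ act on $\F[z^{-1}]$ coefficientwise. Define a matrix $M$ and a map $\J_-\colon\F[z^{-1}]\to\F$ by
\[
M_{k,l}:=\min(k,l)\,\J_{k-l}-\ep\binom k2\delta_{k,l},\qquad \J_-(z^{-k}f):=\J_{-k-1}f .
\]
Note that $M$ vanishes on $\F$.

\begin{lemma}\label{lem:lax}
We have $[D+M,L]=0$ and $D\,\J_-=\J_-(D+M+L)$.
\end{lemma}

\begin{proof}
The relations $[\J_k,\J_l]=\hbar^2k\,\delta_{k+l,0}$ give, for $n\neq0$,
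\[
[\J_n,D]=\frac n2\sum_{m\in\Z}\J_{n-m}\J_m-\frac\ep2\,n(|n|-1)\J_n .
\]
Let $k,l\ge-1$ and $n=k-l$. The function $\phi(j):=\min(k,j)-\min(j,l)$ vanishes for $j<0$ and satisfies $\phi(j)+\phi(k+l-j)=n$. If $n\ne0$, then $\J_{k-j}$ and $\J_{j-l}$ commute, so their product is invariant under $j\mapsto k+l-j$. Hence
\begin{equation}\label{eq:comm}
[\J_{k-l},D]=\sum_{j\ge0}\big(\min(k,j)-\min(j,l)\big)\J_{k-j}\J_{j-l}-\frac\ep2\,n(|n|-1)\J_{n}.
\end{equation}
This also holds for $n=0$, when both sides vanish.

For $k,l\ge0$, the right side of \eqref{eq:comm} is $[M,L]_{k,l}$, because
\[
n\min(k,l)-\binom k2+\binom l2=-\frac12\,n(|n|-1).
\]
This proves the first identity. For $k=-1$ and $l\ge0$, equation \eqref{eq:comm} reads $[D,\J_{-l-1}]=\sum_{j\ge0}\J_{-j-1}(M+L)_{j,l}$, which is the second.
\end{proof}

\subsection{Uniqueness}

The entries of $L/\hbar$ do not depend on $\hbar$, and $L$ preserves the finite-dimensional homogeneous components of $\F[z^{-1}]$. So $G(L)$ converges $\hbar$-adically for every $G\in\K[[z]]$. In particular $Q_j-L$ is invertible for $j\geq1$, and \eqref{eq:constraints} is equivalent to
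\begin{equation}\label{eq:short}
\J_+\tau=t\,G(L)\,\tau .
\end{equation}

\begin{proposition}\label{prop:unique}
Let $G\in\K[[z]]$. If $\tau\in\widehat\F$ has constant term $1$ and satisfies \eqref{eq:short}, then $\tau=\tau_G$.
\end{proposition}

\begin{proof}
Let $B_i$ be the restriction of $\J_-L^i$ to $\F$, so that $B_0=\hbar\tilde p_1$. For $f\in\F$, Lemma~\ref{lem:lax} and $Mf=0$ give
\[
DB_if=\J_-(D+M+L)L^if=B_iDf+B_{i+1}f .
\]
Thus $B_{i+1}=[D,B_i]$, a relation first proved in \cite{CD}. By (J1) and (J2), the coefficient of $J_\la$ in $B_iJ_\mu$ vanishes unless $\la\setminus\mu$ is a single box and $\mu\subset\la$. In that case it is $(\hbar\,\tilde c(\la\setminus\mu))^i$ times the coefficient of $J_\la$ in $B_0J_\mu$. Therefore, if $\mathsf G$ is the operator that multiplies $J_\la$ by $\prod_{\square\in\la}G(\hbar\,\tilde c(\square))$, then
\[
\J_-\,G(L)\,\mathsf Gf=\mathsf G(\hbar\tilde p_1f)\qquad(f\in\F).
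\]
By (J3) we have $\tau_G=\mathsf G\exp(t\tilde p_1/\hbar)$. Its homogeneous components consequently satisfy the cut-and-join equation
\begin{equation}\label{eq:cutjoin}
\hbar^2n\,\tau_n=t\,\J_-\,G(L)\,\tau_{n-1}\qquad(n\ge1).
\end{equation}
On the other hand, $\J_-\J_+=\sum_{k\geq1}\J_{-k}\J_k$ acts as $\hbar^2n$ in degree $n$. Applying $\J_-$ to \eqref{eq:short} shows that the components of $\tau$ satisfy \eqref{eq:cutjoin} too. This recursion determines them from $\tau_0=1$.
\end{proof}

\subsection{Weighted lattice paths}\label{sec:paths}

The following translation is needed only to compare statements. In \cite{CDO}, the $i$-th step of a path, going from height $k$ to height $l$, has weight $\J_{k-l}$ if $k\ne l$ and $u_i-\ep k$ if $k=l$. The ordered product of these weights is denoted $\widetilde{\operatorname{wt}}(\gamma|\mathbf u)$, and $\Gamma^{\ge0}$ denotes paths whose intermediate heights are nonnegative.

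For $k,l\ge0$ the weight of a step is $(u_i+L)_{k,l}$, and a final step from height $l$ to height $-1$ has weight $\J_{l+1}$. Writing out the matrix products, we see that the coefficient of $z^{-k}$ in \eqref{eq:constraints} is
\[
\Big(t\sum_{\gamma\in\Gamma^{\ge0}_{(0,k)\to(p,0)}}\widetilde{\operatorname{wt}}(\gamma|\mathbf P)
+(-1)^{q+1}\sum_{\gamma\in\Gamma^{\ge0}_{(0,k)\to(q+1,-1)}}\widetilde{\operatorname{wt}}\big(\gamma|(-\mathbf Q,0)\big)\Big)\tau=0,
\]
where now $\mathbf P=(P_1,\dots,P_p)$ and $\mathbf Q=(Q_1,\dots,Q_q)$. This is the form given in \cite{CDO}.

\section{The Whittaker vector of a \texorpdfstring{$\mathcal W$}{W}-algebra representation}

In this section we define the representation and prove Theorem~\ref{thm:main}(a).

\subsection{The algebra \texorpdfstring{$\mathcal W^{\mathsf k}(\mathfrak{gl}_r)$}{W(gl r)}}

Let $\J^a(z)=\sum_k\J^a_kz^{-k-1}$, for $a\in[r]$, be Heisenberg fields with $[\J^a_k,\J^{a'}_l]=\hbar^2k\,\delta_{a,a'}\delta_{k+l,0}$. The fields $\W^i(z)=\sum_k\W^i_kz^{-k-i}$ are defined by the Miura operator
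\begin{equation}\label{eq:miura}
\big(\ep\partial_z+\J^1(z)\big)\cdots\big(\ep\partial_z+\J^r(z)\big)=\sum_{i=0}^r\W^i(z)\,(\ep\partial_z)^{r-i}.
\end{equation}
Thus $\W^i(z)$ equals $e_i(\J^1(z),\dots,\J^r(z))$ plus terms carrying a factor $\ep$.

We need one fact about these fields \cite{FL,AM}. At $\hbar=1$, the normally ordered monomials in the $\W^i(z)$ and their derivatives span a vertex subalgebra of the Heisenberg vertex algebra, namely $\mathcal W^{\mathsf k}(\mathfrak{gl}_r)$.\footnote{The statement for one transcendental $\bb\in\mathbb C$ gives it over $\Q(\bb)$, and hence over $\K$.}

Let us restore $\hbar$. Give $(\hbar\partial_z)^m\W^i(z)$ the weight $m+i$. A \emph{$\mathcal W$-field of weight $s$} is a $\K$-linear combination $B(z)=\sum_kB_kz^{-k-s}$ of normally ordered monomials in these fields, nested from the right, of total weight $s$. The empty monomial is the identity. If $B$ and $C$ have weights $s$ and $s'$, the definition of normal ordering and the commutator formula of vertex algebras give
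\begin{align}
({:}BC{:})_n&=\sum_{k\le-s}B_kC_{n-k}+\sum_{k>-s}C_{n-k}B_k,\label{eq:normal}\\
[B_k,C_l]&=\sum_{j=1}^{s+s'}\hbar^j\,U^j_{k+l}.\label{eq:closure}
\end{align}
Here $U^j$ is a $\mathcal W$-field of weight $s+s'-j$. It depends on $B$, $C$ and $k$, but not on the Heisenberg module in which the modes act.

\subsection{The representation}

Define scalars $\Omega_i$ by
\begin{equation}\label{eq:Omega}
\Big(\ep\partial_z+\frac{\omega_1}z\Big)\cdots\Big(\ep\partial_z+\frac{\omega_r}z\Big)=\sum_{i=0}^r\frac{\Omega_i}{z^{i}}(\ep\partial_z)^{r-i},
\qquad \omega_a:=-P_a-(a-1)\ep .
\end{equation}
Expanding gives $\Omega_i=\sum_{a_1>\dots>a_i}\prod_{m=1}^i(\omega_{a_m}-(m-1)\ep)$, which is the definition in \cite{CDO}. The Heisenberg modes act on $\F_r$ and $\widehat\F_r$ by
\begin{equation}\label{eq:rep}
\begin{gathered}
\J^a_k=\hbar\,\partial_{x^a_k},\qquad
\J^a_{-k}=\hbar k\,x^a_k+\frac{(-1)^r}{\Lambda}\,\delta_{a,r}\delta_{k,1}\qquad(k>0),\\
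\J^1_0=0,\qquad \J^a_0=Q_{a-1}-a\ep\quad(1<a<r),\qquad \J^r_0=\Omega_1-\sum_{a<r}\J^a_0 .
\end{gathered}
\end{equation}
In particular $\J^1_k=\J_k$ on $\F$, and $\W^1_0=\Omega_1$ holds identically.

\begin{remark}\label{rem:shift}
In the arXiv text of \cite{CDO}, the zero modes for $1<a<r$ are printed as $Q_{a-1}-(a-1)\ep$. That representation is \eqref{eq:rep} after the change of parameters $Q_j\mapsto Q_j+\ep$. Our proofs apply to it equally, and give the weight $G_r$ with $Q_j+\ep$ in place of $Q_j$.

The normalization \eqref{eq:rep}, which \cite{CDO} use in their remark on the Gaiotto vector, is the one that gives $G_r$ itself. This is visible in the first coefficient. For $r=3$, the constant term of the constraint for $\W^3_0+2\ep\W^2_0$ reads $(\J^2_0+2\ep)\,(\J^1_1\mathcal Z)|_{\mathbf x=0}=\Lambda P_1P_2P_3$.
\end{remark}

\subsection{Compatibility of the constraints}

If a vector solves \eqref{eq:W} approximately, then the commutators of the constraints annihilate it to higher accuracy.

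\begin{lemma}\label{lem:compatible}
Let $N\subset\widehat\F_r$ be a closed $\K[\hbar]$-submodule stable under all $\J^a_k$. Suppose that $Z\in\widehat\F_r$ satisfies $(\W^i_k-\Omega_i\delta_{k,0})Z\in N$ for all $i\in[r]$ and $k\ge0$. Then $[\W^i_k,\W^j_l]Z\in\hbar N$ for all $i,j\in[r]$ and $k,l\ge0$.
\end{lemma}

\begin{proof}
Modes of $\mathcal W$-fields are convergent sums of products of the $\J^a_k$ with coefficients in $\K[\hbar]$, so they preserve $N$. Let $\F_r'$ be the ordinary Fock module with zero modes $\J^a_0=\omega_a$ and no term in $\Lambda$. By \eqref{eq:Omega}, its vacuum $1$ satisfies \eqref{eq:W} exactly. Put $w:=(Z,1)\in\widehat\F_r\oplus\F_r'$, and write $\equiv$ for congruence modulo $N\oplus0$.

We claim that for every $\mathcal W$-field $U$,
\begin{equation}\label{eq:claim}
U_nw\equiv0\quad\text{for } n>0,\qquad U_0w\equiv\chi w\quad\text{for some }\chi\in\K[\hbar].
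\end{equation}
This is clear for the identity, and it holds for $B=(\hbar\partial_z)^m\W^i$ by hypothesis. By induction on the weight, it remains to treat $U={:}BC{:}$ with $B$ of this form. By \eqref{eq:normal} and \eqref{eq:closure}, the mode $U_n$ differs from
\[
\sum_{k\le0}B_kC_{n-k}+\sum_{k>0}C_{n-k}B_k
\]
by a finite $\K[\hbar]$-combination of $n$-th modes of $\mathcal W$-fields of smaller weight. For $n\ge0$, every displayed term sends $w$ into $N\oplus0$, except for $B_0C_0$ when $n=0$. That term sends $w$ to a multiple of $w$ modulo $N\oplus0$. This proves \eqref{eq:claim}.

Now \eqref{eq:closure} and \eqref{eq:claim} give $\hbar^{-1}[\W^i_k,\W^j_l]\,w\equiv\chi w$ for some $\chi\in\K[\hbar]$. The commutator kills $1\in\F_r'$, so the second component shows that $\chi=0$. The first component is then the assertion.
\end{proof}

\subsection{Construction of the Whittaker vector}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
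Put $y^a_k:=\hbar x^a_k$, and let $A\subset\widehat\F_r$ be the ring of all formal series in $\hbar$ and the $y^a_k$ over $\K$. The series of the form \eqref{eq:form} are exactly the $Z=e^{F/\hbar^2}$ with $F\in A$ and $F|_{\mathbf y=0}=0$. We index the nontrivial constraints by $\nu=(i,k)\in[r]\times\Z_{\ge1}$, setting
\[
\HH_{1,k}:=\W^1_k,\qquad \HH_{i,k}:=\W^i_{k-1}-\Omega_i\delta_{k,1}\quad(i\ge2).
\]
We must choose $F$ so that all the errors $E_\nu(F):=Z^{-1}\HH_\nu(Z)$ vanish.

Give $\hbar$ the \emph{order} $2$ and each $y^a_k$ the order $3$. With this choice $\hbar^2\partial_{y^a_k}$ has order $1$, which is positive but smaller than the order of $\hbar$. Let $A_d$ consist of the series whose monomials all have order at least $d$. We write $O(2)$ for any operator that maps each $A_d$ into $A_{d+2}$.

\smallskip
\emph{Linearization.} For $k>0$, let $c^a_k\in\K$ be the coefficient of the monomial $y^a_k$ in $F$. For $k\le0$, the mode $\J^a_k$ is multiplication by an element of $A$, and we let $c^a_k\in\K$ be its constant term. As operators on $A$,
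\begin{equation}\label{eq:conj}
Z^{-1}\J^a_kZ=
\begin{cases}
(\partial_{y^a_k}F)+\hbar^2\partial_{y^a_k}=c^a_k+\hbar^2\partial_{y^a_k}+O(2)&\text{if }k>0,\\
\J^a_k=c^a_k+O(2)&\text{if }k\le0.
\end{cases}
\end{equation}
Let $h_\nu(c)$ be obtained from $\HH_\nu$ by setting $\ep=0$ and replacing each $\J^a_k$ by $c^a_k$. It is a polynomial in the $c^a_k$ with $k>0$. Since $\ep=O(2)$, equation \eqref{eq:conj} gives
\begin{equation}\label{eq:linear}
Z^{-1}\HH_\nu Z=h_\nu(c)+\hbar^2\xi_\nu+O(2),\qquad
\xi_\nu:=\sum_{a\in[r],\,k>0}\frac{\partial h_\nu}{\partial c^a_k}(c)\,\partial_{y^a_k}.
\end{equation}
Replacing $F$ by $F+f$ adds the function $\partial_{y^a_k}f$ to the first line of \eqref{eq:conj}. Hence, for $d\ge1$ and $f\in A_{d+3}$ with $f|_{\mathbf y=0}=0$,
\begin{equation}\label{eq:vary}
E_\nu(F+f)\equiv E_\nu(F)+\xi_\nu f\pmod{A_{d+1}}.
\end{equation}

\smallskip
\emph{The leading order.} The only nonzero $c^a_k$ with $k<0$ is $c^r_{-1}=(-1)^r/\Lambda$, and $c^a_0=Q_{a-1}$ for $a<r$. So $h_{1,k}=\sum_ac^a_k$, and for $i\ge2$,
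\[
h_{i,k}=\frac{(-1)^r}\Lambda\sum_{a<r}e_{i-2}(Q_0,\dots,\widehat{Q_{a-1}},\dots,Q_{r-2})\,c^a_k
+\big(\text{a polynomial in the }c^{a}_l,\ l<k\big).
\]
The $(r-1)\times(r-1)$ matrix of elementary symmetric polynomials in this formula has determinant $\pm\prod_{0\le j<j'\le r-2}(Q_j-Q_{j'})\neq0$. The system is therefore triangular in $k$, with invertible diagonal blocks. It follows that the equations $h_\nu(c)=0$ have a unique solution, and that the $\xi_\nu$ form a basis of the $\K$-span of the $\partial_{y^a_k}$. By \eqref{eq:linear}, all $E_\nu(F)$ lie in $A_1$ exactly when $c$ is this solution, which we now fix.

\smallskip
\emph{The inductive step.} Suppose that all $E_\nu(F)$ lie in $A_d$, where $d\ge1$, and let $\eta_\nu$ be their parts of order $d$. By \eqref{eq:conj}, Lemma~\ref{lem:compatible} applies to $N=A_dZ$. It gives
\[
(Z^{-1}\HH_\mu Z)\,E_\nu(F)-(Z^{-1}\HH_\nu Z)\,E_\mu(F)\in\hbar A_d\subset A_{d+2}.
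\]
By \eqref{eq:linear}, the part of order $d+1$ of the left side is $\hbar^2(\xi_\mu\eta_\nu-\xi_\nu\eta_\mu)$. Hence $\xi_\mu\eta_\nu=\xi_\nu\eta_\mu$ for all $\mu,\nu$.

The $\xi_\nu$ are a basis of the constant vector fields. So the formal Poincar\'e lemma gives a unique $f$, homogeneous of order $d+3$ and vanishing at $\mathbf y=0$, such that $\xi_\nu f=-\eta_\nu$ for all $\nu$. By \eqref{eq:vary}, all $E_\nu(F+f)$ lie in $A_{d+1}$. Summing these corrections over $d$ produces a solution. It is unique, since by \eqref{eq:vary} the lowest-order part of the difference of two solutions $F$ is killed by every $\xi_\nu$.

\smallskip
\emph{Dependence on the parameters.} The construction works for any nonzero $\Lambda$. At $\Lambda=1$ it divides only by integers and by the differences $Q_j-Q_{j'}$, so $F$ has coefficients in $\Q(\mathbf Q)[\mathbf P,\bb]$. The substitution $x^a_k\mapsto\Lambda^kx^a_k$ conjugates $\W^i_k|_{\Lambda=1}$ to $\Lambda^{-k}\W^i_k$. It therefore turns the solution at $\Lambda=1$ into the solution for general $\Lambda$.
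\end{proof}

\section{\texorpdfstring{$b$}{b}-Hurwitz numbers from the Whittaker vector}

We now derive \eqref{eq:constraints} from the $\mathcal W$-constraints and finish both proofs.

\subsection{Constraints for \texorpdfstring{$\Zred$}{the reduced vector}}

\begin{proposition}\label{prop:reduction}
If $\mathcal Z\in\widehat\F_r$ satisfies \eqref{eq:W}, then
\[
\prod_{j=1}^{r-2}(Q_j-L)\,\J_+\Zred=\Lambda\prod_{i=1}^r(P_i+L)\,\Zred .
\]
\end{proposition}

\begin{proof}
Let $\rho\colon\F_r\to\F$ set $x^a_k=0$ for $a\ge2$, and let $[\,\cdot\,]_{\le0}$ discard the positive powers of $z$. Put
\[
X_a:=\ep(z\partial_z+a-1)+z\J^a(z),\qquad T(u):=(u+X_1)\cdots(u+X_r).
\]
For $v\in\F_r$ and $s\in\Z$, apply \eqref{eq:miura} to $z^sv$ and divide by $z^{s-r}$. With $u=\ep(s-r+1)$, the result is
\[
T(u)\,v=\sum_{i=0}^r\ \prod_{m=i}^{r-1}(u+m\ep)\ \sum_{k\in\Z}z^{-k}\,\W^i_kv .
\]
Both sides are polynomials in $u$, so this holds for an indeterminate $u$. The same computation with \eqref{eq:Omega} gives $\prod_{i=1}^r(u-P_i)=\sum_{i=0}^r\Omega_i\prod_{m=i}^{r-1}(u+m\ep)$. Thus \eqref{eq:W} implies
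\begin{equation}\label{eq:TZ}
[T(u)\,\mathcal Z]_{\le0}=\prod_{i=1}^r(u-P_i)\,\mathcal Z .
\end{equation}

Next we compute $\rho\,(u+X_2)\cdots(u+X_r)\,v$. A variable $x^a_k$ created by $X_a$ commutes with all the factors to its left, so it is killed by $\rho$. The only remaining term that raises the power of $z$ is $(-1)^rz/\Lambda$ in $X_r$. For the power to stay positive, each factor with $1<a<r$ must then act through its part $u+\ep z\partial_z+Q_{a-1}-\ep$, which multiplies $z$ by $u+Q_{a-1}$. Hence
\[
\rho\,(u+X_2)\cdots(u+X_r)\,v=\Phi+\frac{(-1)^r}\Lambda\prod_{j=1}^{r-2}(u+Q_j)\;z\,\rho v
\qquad\text{with }\Phi\in\F[z^{-1}][u].
\]
The operator $X_1$ commutes with $\rho$. By \eqref{eq:L}, we have $[X_1g]_{\le0}=Lg$ for $g\in\F[z^{-1}]$, and $[(u+X_1)zf]_{\le0}=\J_+f$ for $f\in\F$. Therefore
\begin{equation}\label{eq:division}
\rho\,[T(u)\,v]_{\le0}=(u+L)\,\Phi+\frac{(-1)^r}\Lambda\prod_{j=1}^{r-2}(u+Q_j)\,\J_+\rho v .
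\end{equation}

Now take the remainder modulo $u+L$. The map $\ev\colon\sum_mu^mg_m\mapsto\sum_m(-L)^mg_m$, where $g_m\in\F[z^{-1}]$, kills $(u+L)\Phi$. So \eqref{eq:division} gives
\[
\ev\rho\,[T(u)\,v]_{\le0}=\frac{(-1)^r}\Lambda\prod_{j=1}^{r-2}(Q_j-L)\,\J_+\rho v .
\]
Both sides change the degree of $v$ by at most one, so the identity extends to $v=\mathcal Z$. By \eqref{eq:TZ}, its left side is then $(-1)^r\prod_{i=1}^r(P_i+L)\,\Zred$.
\end{proof}

\subsection{Relation to \texorpdfstring{$b$}{b}-Hurwitz numbers}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
The series $\Zred$ has constant term $1$, and Proposition~\ref{prop:reduction} says that
\begin{equation}\label{eq:Zred}
\J_+\Zred=\Lambda\,G_r(L)\,\Zred .
\end{equation}
Proposition~\ref{prop:unique} now gives $\Zred|_{\Lambda=t}=\tau_{G_r}$.
\end{proof}

\subsection{Arbitrary rational weights}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)} and Theorem~\ref{thm:constraints}]
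The series \eqref{eq:tau} depends on $t$ and $G$ only through the product $tG$. For the value of $\Lambda$ in part (c),
\[
\Lambda\,G_r(z)=t\,G(z)\,\frac{\prod_{i=p+1}^r(1+z/P_i)}{\prod_{j=q+1}^{r-2}(1-z/Q_j)} .
\]
By part (b), the coefficient in $\Zred$ of each monomial in $\hbar^{\pm1}$ and $\tilde{\mathbf p}$ is then a polynomial in the $P_i^{-1}$ with $i>p$ and the $Q_j^{-1}$ with $j>q$. Setting these inverses to zero gives $\tau_G$, which proves (c).

The same specialization turns \eqref{eq:Zred} into $\J_+\tau_G=t\,G(L)\,\tau_G$, which is equivalent to \eqref{eq:constraints}. The uniqueness in Theorem~\ref{thm:constraints} is Proposition~\ref{prop:unique}.
\end{proof}

\end{document}
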